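\documentclass{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Dehn Functions of Undecidable Growth]{Subgroups of a Direct Product of Free Groups whose Dehn Functions have Undecidable Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65 (primary), 20F10, 20E05, 20F06 (secondary).}

\begin{abstract}
We show that no algorithm determines, even approximately, the growth rate of the Dehn function of a finitely presented subgroup of a direct product of free groups. This holds inside a single direct product, and for subgroups whose Dehn functions are known to be polynomially bounded.
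\end{abstract}

\maketitle

\section{Introduction}

Finite presentability has a strong taming effect on the subgroups of direct products of free groups. Write $F_2$ for the free group of rank $2$. By the work of Miha{\u\i}lova \cite{Mih} and Miller \cite{Mil}, the membership and conjugacy problems can be unsolvable for a finitely generated subgroup of $(F_2)^2$. For finitely presented subgroups of $(F_2)^N$, on the other hand, Bridson, Howie, Miller and Short \cite{BHMS} solved both problems. They also showed that a subgroup is finitely presented whenever its image in every pair of factors has finite index.

The geometry of these groups has been harder to determine. Stallings' group and its higher dimensional relatives have quadratic Dehn functions \cite{DERY, CF}. Dison \cite{Dis} found the first example whose Dehn function exceeds that of the ambient product, by proving a cubic lower bound for the kernel of a map $(F_2)^3 \to \Z^2$. Llosa Isenrich and Tessera \cite{LT} obtained polynomial lower bounds of every degree. More recently Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini \cite{ABI1, ABI2} proved that Dison's group has quartic Dehn function, and gave bounds or exact answers for many other kernels. For the neighbouring class of finitely presented Bestvina--Brady groups the corresponding programme is complete: Chang, Garc\'ia-Mej\'ia and Migliorini \cite{CGM} read off the Dehn function from the defining graph.

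One would like a similar procedure for the finitely presented subgroups of direct products of free groups. We prove that there is none.

\begin{thm} \label{main}
For every sufficiently large real number $\alpha$ there exist an integer $N$ and a recursive sequence of finitely presented subgroups $\Gamma_1, \Gamma_2, \ldots$ of $(F_2)^N$, each given by a finite generating set and a finite presentation, such that:
\begin{enumerate}
\item the Dehn functions $\delta_i$ of the $\Gamma_i$ are bounded by polynomials of a common degree;
\item for each $i$, either $\delta_i(n) \preceq n^{\alpha}$ or $\delta_i(n) \succeq n^{1.02\alpha}$;
\item no algorithm decides, given $i$, which alternative holds.
\end{enumerate}
\end{thm}

Thus the exponent $\limsup \log \delta(n) / \log n$ cannot be computed to within any fixed additive error. Among arbitrary finitely presented groups such statements follow readily from the unsolvability of the word problem. That argument is not available here, since all the $\Gamma_i$ inherit a linear time solution to the word problem from $(F_2)^N$.

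We construct $\Gamma_i$ as a fibre product of two groups $G_1$ and $B$. In $G_1$ each loop carries a numerical \emph{charge}, which can have size $n^{D+1}$ on a loop of length $n$. Loops of small charge satisfy an isoperimetric inequality whose degree does not depend on $D$. In the fibre product a large charge can be cancelled only by a $2$-sphere in $B$ enclosing the same amount of volume. The group $B$ is built from a finite $2$-complex $L$, and the volume which a sphere of given area can enclose depends on whether some element of $\pi_2(L)$ covers a specified triangle with non-zero degree. This is undecidable.

Several ingredients have antecedents. Polynomial interpolation was used to construct subdirect products in \cite{BHMS}. Central extensions give lower bounds for area in \cite{BMS}, and the use of distorted central elements to improve fillings appears in \cite{LPT}. The doubling argument of Section 3 is related to those of \cite{You, ABI1}. The passage from level sets to the topology of $L$ follows the ideas of Bestvina and Brady \cite{BB} and Leary \cite{Lea}, and the use of a random grid is that of Federer and Fleming \cite{FF}.

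The paper is arranged as follows. Section 2 fixes notation. Section 3 gives an isoperimetric inequality for certain kernels which is uniform in the ranks of the free factors. In Section 4 we define a class of subgroups by interpolation, and in Section 5 we estimate areas in them and construct $G_1$. Section 6 constructs $B$ and estimates the volumes of its spheres. Section 7 converts these estimates into bounds on Dehn functions, from which Theorem \ref{main} follows.

\section{Dehn Functions}

We refer to \cite{Bri} for background, including van Kampen diagrams. A word in the generators of a presentation is \emph{null} if it represents the identity. Its \emph{area} is the least number of conjugates of relators and their inverses whose product is freely equal to it. The \emph{Dehn function} $\delta(n)$ is the greatest area of a null word of length at most $n$. We write $f \preceq g$ if $f(n) \leq Cg(Cn+C)+Cn+C$ for some $C$. The \emph{cost} of converting a word $u$ into a word $u'$ is the area of $u^{-1}u'$. We put $[g,h]=ghg^{-1}h^{-1}$ and $g^h=hgh^{-1}$.

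Our groups will depend on an integer $D$ and a complex $L$, and the following convention is essential. We write $f \lesssim g$, or $f=O(g)$, if $|f| \leq Cg$ for a constant $C$ which may depend on $D$, on $L$ and on the presentations chosen. A quantity is \emph{polynomial}, or $n^{O(1)}$, if it is $\lesssim n^\kappa$ for an \emph{absolute} constant $\kappa$. Similarly $n^{O(D)}$ means $\lesssim n^{\kappa D}$ with $\kappa$ absolute. A subgroup $K \leq P$ is \emph{polynomially distorted} if its elements of length at most $n$ in $P$ have polynomial length in $K$.

\begin{lem} \label{ext}
Let $K \leq G \leq P$ be finitely generated groups with $K$ normal in $G$, and with $K$ and $G/K$ finitely presented. Suppose that $K$ has polynomial Dehn function and is polynomially distorted in $P$. If a null word for $G$ has length at most $n$, and its image in $G/K$ has area at most $n$, then it has polynomial area.
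\end{lem}

\begin{proof}
A filling in $G/K$ converts the word into a product of $O(n)$ conjugates $k^g$, where $k$ is a generator of $K$ and $|g| \lesssim n$. Convert each $k^g$ into a word in the generators of $K$ by applying the letters of $g$ one at a time, replacing the result by a geodesic of $K$ after each letter. Every step has polynomial cost. Now fill the resulting word in $K$.
\end{proof}

\section{An Inequality Independent of Rank}

Let $C$ be a direct summand of $\Z^m$ whose projection to each pair of coordinates is onto $\Z^2$. Given a finite set $S$, let $F$ be the free group on $S$ and let $K_C(S) \leq F^m$ be the preimage of $\Z^S \otimes C$ under abelianisation. This group surjects to pairs of factors, so it is finitely presented by the criterion of \cite{BHMS} quoted above.

Fix a finite generating set $\mc G$ of $K_C(\{p,q\})$. For $\gamma \in \mc G$ and words $u,v$ over $S$, let $\gamma(u,v)$ denote the result of substituting $u,v$ for $p,q$. The elements $\gamma(u,v)$ with $|u|,|v| \leq 1$ generate $K_C(S)$. Fix a finite presentation on these generators when there are four letters. For general $S$, take as relators all words obtained from these fixed relators by substituting words of length at most $1$ for the four letters.

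\begin{prop} \label{rank}
This is a presentation of $K_C(S)$. Its Dehn function, and the distortion of $K_C(S)$ in $F^m$, are bounded by a polynomial depending only on $C$.
\end{prop}

\begin{proof}
\emph{The presentation.} Let $Q$ be the group presented. Every relation involving at most four letters holds in $Q$. Call $s^c=(s^{c_1},\ldots,s^{c_m})$, for $s \in S$ and $c \in C$, a \emph{syllable}. Call an element of some $K_C(\{s,s'\})$ an \emph{$i$-commutator} if it lies in the commutator subgroup of the $i$th factor. We regard these as elements of $Q$, which they generate.

We claim that the conjugate of an $i$-commutator $z$ by a product $g_1 \cdots g_n$ of syllables is unchanged if each $g_k=s^c$ is replaced by some $s^{c'}$ with $c'_i=c_i$. We induct on $n$, for all $i$ at once. It suffices to show that a syllable $t$ with trivial $i$th coordinate commutes with $z^g$, where $g=g_2 \cdots g_n$. Now $g^{-1}tg$ is a product of $t$ and of $j$-commutators, $j \neq i$, each conjugated by at most $n-2$ syllables. By induction and the hypothesis on $C$, we may take these syllables to have trivial $i$th coordinate. All the terms then commute with $z$, proving the claim.

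Let $Z_i$ be the subgroup generated by the conjugates of $i$-commutators by products of syllables. By the claim we can take these syllables to have trivial $j$th coordinate, so $j$-commutators centralise $Z_i$ for $j \neq i$. An $i$-commutator is a product of syllables and such $j$-commutators. Hence $Z_i$ is normal, and $Q$ acts on it through the $i$th projection to $F$. Thus $Z_i \to F$ is a crossed module generated by lifts of the $[s,s']$. It is a quotient of the free crossed module $\pi_2(T^{(2)},T^{(1)})$, where $T=(S^1)^S$. The kernel of the map from the latter to $F$ is $\pi_2(T^{(2)})$, which is generated as a module by the boundaries of $3$-cells. These involve three letters and so die in $Q$. Therefore $Z_i \to F$ is injective. Since $Q/\prod Z_i=\Z^S \otimes C$, we have $Q=K_C(S)$.

\emph{Substitution of words.} For $\gamma \in \mc G$ fix a word $E_\gamma(p_1,p_2,p_3,p_4)$ in the generators which represents $\gamma(p_1p_2,p_3p_4)$. If $\max(|u|,|v|) \geq 2$, cut $u=u'u''$ and $v=v'v''$ as evenly as possible, and define the \emph{word} $\gamma(u,v)$ recursively to be $E_\gamma(u',u'',v',v'')$. Its length is polynomial in $|u|+|v|$. Let $a(n) \geq 1$ be the least common bound for the costs of the following identities:
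\begin{itemize}
\item[(R)] the fixed relators, with words of length at most $n$ substituted for the letters;
\item[(S)] $\gamma(u_1u_2,v_1v_2)=E_\gamma(u_1,u_2,v_1,v_2)$, where $|u_1u_2|,|v_1v_2| \leq n$.
\end{itemize}
Consider one of these identities at level $2n$. Apply the recursion once to each symbol, so that all arguments have length at most $n$. Cut the original words at all the division points which have arisen; this gives boundedly many pieces. Boundedly many applications of (S) at level $n$ express all symbols in terms of these pieces. What remains is obtained by substitution from a null word of bounded length in a bounded number of letters. By the first part, it follows from boundedly many applications of (R) at level $n$. Thus $a(1)$ and $a(2n)/a(n)$ are bounded in terms of $C$, and $a$ is polynomially bounded.

\emph{Rewriting.} Order $S$ and choose a complement $C'$ to $C$. Represent each coset of $K_C(S)$ by the tuple $(u_1,\ldots,u_m)$ of sorted words whose exponent sums lie in $\Z^S \otimes C'$. Given a letter $s$ in one of the factors, cut each $u_l=p_lq_l$ at the position of $s$. The associated Schreier generator is obtained by substitution from a fixed element of $K_C(\{s,p_1,q_1,\ldots,p_m,q_m\})$. We represent it by the corresponding fixed word in the symbols $\gamma(\cdot,\cdot)$. This proves the distortion bound.

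A null word of length $n$ can be filled in $F^m$ by $O(n^2)$ commutation relators, at distance $O(n)$ from the identity. Each involves two letters, which cut each $u_l$ into three pieces. After boundedly many applications of (S) and (R), the Schreier rewriting of this relator is a substitution instance of one of finitely many null words. It therefore has polynomial area. Rewriting a generator of $K_C(S)$ returns that generator at bounded cost, so the result follows.
\end{proof}

When $C$ consists of the vectors with sum zero and $m \geq 5$, Rowen, Teicher and Vishne \cite[Section 5]{RTV} showed that $K_C(S)$ is presented by generators $s_{ij}$ and the relations
\begin{equation} \label{rtv}
s_{ii}=1, \qquad s_{ij}s_{jk}=s_{ik}=s_{jk}s_{ij}, \qquad [s_{ij},s'_{kl}]=1 \quad (i,j,k,l \text{ distinct}).
\end{equation}
Here $s_{ij}$ is $s$ in coordinate $i$ times $s^{-1}$ in coordinate $j$, and distinctness is required only in the last relation. Applying their theorem with four letters gives the following.

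\begin{cor} \label{zerosum}
For fixed $m \geq 5$, the Dehn function of the presentation \eqref{rtv} is bounded by a polynomial independent of $S$.
\end{cor}

We use these results only for a fixed finite list of groups $C$, so the exponents are absolute.

\section{A Class of Subgroups Defined by Interpolation}

Let $X \cong \Z^8$ be the group of integer polynomials in three variables having degree at most $1$ in each. Let $b_1,\ldots,b_8$ be its basis of monomials and $u_1,\ldots,u_8$ the dual coordinates. We identify a point $\xi \in \Q^3$ with the linear form $v \mapsto v(\xi)$ on $X$. Let $J_j$ be the rational span of the functions $\xi^i$, for $\xi \in \Q^3$ and $0 \leq i \leq j$. Thus $J_1$ consists of all affine functions on $X$. The group $X$ acts on $J_j$ by $(v \cdot f)(u)=f(u-v)$. We regard $J_D^8$ as the space of $1$-forms $\sum f_k\,du_k$ with $f_k \in J_D$.

Fix $D \geq 2$. Divide $I=\{1,\ldots,20(D+2)\}$ into intervals $I_1,\ldots,I_{20}$ of size $D+2$, called \emph{blocks}, and let $I_j^\circ$ be $I_j$ without its last element. Put $\Xi=I^3$. For $\xi \in \Xi$ let $F_\xi$ be the free group on $t_\xi,e_{\xi,1},\ldots,e_{\xi,8}$, and let $P=\prod_\xi F_\xi$. The conjugates $t_\xi^te_{\xi,k}t_\xi^{-t}$ are the \emph{lamps} at $\xi$, and $t$ is the \emph{position} of the lamp. They freely generate a subgroup $\Lambda_\xi$; put $\Lambda=\prod\Lambda_\xi$. Embed $X$ in $P$ by $v \mapsto (t_\xi^{\xi(v)})_\xi$. There is an $X$-equivariant homomorphism
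\[ a:\Lambda \to J_D^8, \qquad a(t_\xi^te_{\xi,k}t_\xi^{-t})=(\xi-t)^D\,du_k. \]

Lagrange interpolation at consecutive integers gives, for each $\xi \in \Xi$ and each $j$, unique integers $c_\eta$ with $\xi^D=\sum c_\eta\eta^D$, the sum being over $\eta \in (I_j^\circ)^3$. Likewise $\xi^{D+1}$ is an integer combination of the $\eta^{D+1}$ with $\eta \in I_j^3$. Define elements of $\Lambda \times J_{D+1}$ by
\[ g_{\xi,k,j}=\Big(e_{\xi,k}\prod_\eta e_{\eta,k}^{-c_\eta},\ 0\Big), \qquad d_\xi=\Big(\prod_ke_{\xi,k}^{\xi(b_k)},\ \frac{\xi^{D+1}}{D+1}\Big). \]
We call these the \emph{basic elements}.

\begin{defn}
Let $\hat G \leq (\Lambda \times J_{D+1}) \rtimes X$ be generated by $X$ and the basic elements, and let $G_0$ be its image in $\Lambda \rtimes X \leq P$.
\end{defn}

Write $\hat G=\hat\Lambda \rtimes X$. Every $(\lambda,\phi) \in \hat\Lambda$ satisfies $a(\lambda)=d\phi$. Say that a point of $\Xi$ \emph{uses} a block if one of its coordinates lies in it. For a lamp $p$ conjugate to $e_{\xi,k}$, with position $t$, let $g_{p,j}$ be the conjugate of $g_{\xi,k,j}$ by the constant polynomial $t \in X$. If $p,q$ are lamps at $\xi$ and $j,l$ are distinct blocks not used by $\xi$, then
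\begin{equation} \label{comm}
[g_{p,j},g_{q,l}]=([p,q],0).
\end{equation}
It follows that $\hat\Lambda$ contains $[\Lambda,\Lambda]$.

Let $\mc L$ be the abelianisation of $\Lambda$, and let $\mc J$ be the lattice in $J_{D+1}$ generated by the translates of the $\xi^{D+1}/(D+1)$, $\xi \in \Xi$. Then $M=\hat\Lambda/[\Lambda,\Lambda]$ fits into an exact sequence of $\Z X$-modules
\[ 0 \to M \to \mc L \oplus \mc J \to U \to 0. \]

\begin{lem} \label{U}
The abelian group $U$ is finitely generated, and $(f,\phi) \mapsto a(f)-d\phi$ induces an isomorphism $U \otimes \Q \cong J_D^8$.
\end{lem}

\begin{proof}
Using the $d_\xi$ we can remove the $\mc J$-component of any element. So it suffices to fix $k$, and to show that the quotient $U_0$ of $\Z[\Xi \times \Z]$ by the translates of the $g_{\xi,k,j}$ is finitely generated and rationally isomorphic, via $a$, to $J_D$.

Choose $j$ not used by $\xi$. For each other point $\eta$ in the support of $g_{\xi,k,j}$ choose $v_\eta \in X$ vanishing at $\eta$ but not at $\xi$. Applying $\prod(v_\eta-1) \in \Z X$ yields a relation supported at $\xi$, given by a product of factors $t_\xi^c-1$ with $c \neq 0$. Hence $U_0$ is finitely generated, and every complex functional on it has the form $f(\xi,t)=\sum f_{\omega,i}(\xi)\,t^i\omega^t$, with the $\omega$ roots of unity.

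Restrict to a coordinate line of $\Xi$, with parameter $r \in I$. For all integers $b,c$ the function $r \mapsto f(r,b+cr)$ is a polynomial of degree at most $D$. Compare coefficients of the linearly independent functions $b^{i-l}c^l\omega^b\nu^c$. We find that $f_{\omega,i}(r)\,r^l$, multiplied by the indicator function of $\{\omega^r=\nu\}$, has degree at most $D$ for all $l \leq i$ and all $\nu$. If $\omega \neq 1$ it has more than $D$ zeros, so $f_{\omega,i}=0$. If $\omega=1$, taking $l=0,\ldots,i$ in turn shows that $f_{1,i}$ has degree at most $D-i$ in each variable. The functions $f$ so described correspond bijectively to the functionals on $J_D$, by evaluation on $(\xi-t)^D$.
\end{proof}

The \emph{size} of an element of a based free $\Z X$-module is its $\ell^1$-norm plus the radius of its support in $X$. The size of an element of a finitely generated module is the least size of an expression for it in a fixed generating set. Call such a module \emph{tame} if, in a resolution by finitely generated free modules, every cycle of size at most $n$ in degree $0$ or $1$ bounds a chain of polynomial size. A cycle in degree $0$ means an element killed by the augmentation. Chain maps and homotopies increase size at most linearly, so the choice of resolution is immaterial. The horseshoe resolution shows that an extension of tame modules is tame.

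\begin{lem} \label{tame}
The modules $\mc L$, $\mc J$ and $U$ are tame.
\end{lem}

\begin{proof}
The module $\mc L$ is a sum of modules $\Z[X/\ker\xi]$. These are resolved by the cubical chains of the cosets of $\ker\xi$, and so are tame. A finite module is a sum of trivial modules $\Z/k$ over a finite index subgroup of $X$, and is tame for a similar reason. By Lemma \ref{U} it remains to treat lattices in $J_D^8$ and $J_{D+1}$. We resolve such a lattice by the cubical chains of $\R^8$ with coefficients in it, with the diagonal action.

It is enough to find a \emph{real} filling of polynomial norm in a box of side $O(n)$. Indeed an integral filling $c'$ exists in the same box, and differs from the real filling $c$ by a boundary, $c'=c+\partial e$. Rounding the coefficients of $e$ gives an integral filling $c'-\partial\lfloor e\rfloor$ of norm at most $\|c\|_1+O(n^8)$. We may thus work with $J=J_D \otimes \R$; the proof for $J_{D+1}$ is the same.

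Identify the $i$-chains with $\R X \otimes \bigwedge^iX \otimes J$. Let $t_k \in \R X$ correspond to $b_k$, let $T_k$ be its action on $J$, and let $\iota_k$ be contraction with $u_k$. Then
\[ \partial=\sum_k\iota_k(t_kT_k^{-1}-1)=\delta+\partial', \qquad \delta=\sum_k\iota_k(T_k^{-1}-1), \quad \partial'=\sum_k(t_k-1)\iota_kT_k^{-1}. \]
We grade $J$ by polynomial degree. The leading part $\sum\iota_k\,\partial/\partial u_k$ of $\delta$ is dual to the Koszul differential of the graded ring whose $j$th piece consists of the polynomials of degree at most $j$ in each of three variables. This is a normal affine semigroup ring of dimension $4$. It is Cohen--Macaulay by Hochster's theorem \cite{Hoc}, so its Koszul cohomology vanishes below degree $4$. By induction on the leading degree, for $i=1,2$ and $j<D$, every $\delta$-cycle of degree at most $j$ in $\bigwedge^iX \otimes J$ is the image under $\delta$ of an element of degree at most $j+1$.

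For $s \geq 1$ put $\|c\|_{(s)}=\max s^{|\nu|}\,\|\prod(t_k-1)^{\nu_k}c\|_1$, the maximum being over $|\nu| \leq 2D$. Applying $t_k-1$ divides this norm by at least $s$, if we lower the permitted range of $|\nu|$ by one. We do so without comment, at most $2D$ times. Write $c_j$ for the part of $c$ of polynomial degree $j$.

\emph{Claim.} If $c$ is a $1$- or $2$-chain with $\|\partial c\|_{(s)} \lesssim \beta$ and $\|c_j\|_{(s)} \lesssim \beta s^{D-j}$ for all $j$, then $\partial c$ bounds a chain of norm $O(\beta)$ supported in a bounded neighbourhood of the support of $c$.

Suppose that $\|c_j\|_{(s)} \lesssim \beta s^{\min(D-j,e)}$ for some $1 \leq e \leq D$, as holds initially with $e=D$. Let $c^-$ be the part of $c$ of degree at most $D-e$. Then $\delta c^-=\partial c-\partial'c^--\partial(c-c^-)$ has norm $O(\beta s^{e-1})$. By exactness, fixed linear maps on the coefficients give $c^-=\delta c'+c''$, where $c'$ and $c''$ have degree at most $D-e+1$ and norms $O(\beta s^e)$ and $O(\beta s^{e-1})$ respectively. The chain $c-\partial c'=(c-c^-)+c''-\partial'c'$ satisfies our supposition with $e-1$ in place of $e$. Descending to $e=0$ proves the claim.

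For $s$ a power of $2$ set
\[ p_s(t)=1-\Big(1-\Big(\frac{1+t+\cdots+t^{s-1}}s\Big)^{2D}\Big)^{D+1}, \qquad \rho_s=\prod_kp_s(t_k). \]
Then $\rho_1=1$ and $\|\rho_s\|_{(s)} \lesssim 1$. Since $(t-1)^{D+1}$ divides $p_s-p_{2s}$, we can write $\rho_s-\rho_{2s}=\sum_k(t_k-1)^{D+1}\theta_k$ with $\|\theta_k\|_{(s)} \lesssim s^{D+1}$. All supports here have radius $O(s)$.

Let $z$ be a cycle of size at most $n$. The operator $b_k\wedge$ is a null-homotopy of $t_kT_k^{-1}-1$, and $(T_k-1)^{D+1}=0$. Hence $(\rho_s-\rho_{2s})z$ is the boundary of
\[ \sum_k\sum_{i=0}^Db_k \wedge T_k(t_k-1)^i(T_k-1)^{D-i}\theta_kz. \]
The $i$th term has degree at most $i$ and norm $O(ns^{D+1-i})$, so the claim applies with $\beta=ns$. Next, contracting a box of side $O(n)$ gives a filling $c$ of $z$ with $\|c_j\|_1 \lesssim n^{2+D-j}$. If $n \leq s<2n$, the claim applies to $\rho_sc$ with $\beta=n^2$. Summing over the scales fills $z$ by a real chain of norm $O(n^2)$.
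\end{proof}

\begin{prop} \label{module}
A relation of size at most $n$ among the generators of $M$ is a combination, of polynomial size, of finitely many defining relations. An element of $M$ of size at most $n$ in $\mc L \oplus \mc J$ has polynomial size in $M$.
\end{prop}

\begin{proof}
Take resolutions $F'$ of $M$ and $F''$ of $U$, and the horseshoe resolution $F' \oplus F''$ of $\mc L \oplus \mc J$. A relation $z \in F'_0$ bounds a chain $(c',c'')$ of polynomial size. Then $c''$ is a cycle, so $c''=\partial e$ with $e$ of polynomial size, and $(c',c'')-\partial(0,e)$ is a filling of $z$ in $F'_1$. The same correction, one degree lower, proves the second statement.
\end{proof}

\section{Area and Charge}

We now show that $\hat G$ has polynomial Dehn function, in the sense of Section 2. Our arguments use only finitely many relations, and we take all of these to be relators. Throughout, $v$ and $v'$ are elements of $X$ of length at most $n$.

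Let $H$ be the subgroup generated by the basic elements. The \emph{support} of $h \in H$ is the set of points at which its $\Lambda$-component is non-trivial, and $h$ \emph{uses} the blocks used by these points. A basic element uses at most four blocks. By uniqueness of interpolation, if $\sum c_\eta\eta^D=0$ then
\begin{equation} \label{interp}
\Big(\prod_\eta e_{\eta,k}^{c_\eta},\,0\Big)=\prod_\eta g_{\eta,k,l}^{c_\eta} \qquad \text{for every block } l.
\end{equation}

\begin{lem} \label{commute}
Fix $h \in H$ and $\xi \notin \supp h$. Suppose that at least three blocks are used by neither $h$ nor $\xi$, and let $j$ be one of them. Then $[h^v,g_{\xi,k,j}]$ and $[h^v,d_\xi]$ have polynomial area.
\end{lem}

\begin{proof}
Let $l,l'$ be two further unused blocks. Multiplying $h$ by powers of the $d_\eta$, $\eta \in I_{l'}^3$, we can remove its second component. Multiplying then by powers of the $g_{\eta,k',l}$ we can remove all its exponent sums. Thus $h$ is a product of elements $g_{\eta,k',l}^{\pm1}$, elements $d_\eta^{\pm1}$, and elements of $[\Lambda_\eta,\Lambda_\eta]$, where in each case $\eta \neq \xi$ and $\eta$ does not use $j$. We treat one such factor, and assume by symmetry that $\xi_3 \neq \eta_3$.

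Interpolating in one variable at a time expresses $g_{\xi,k,j}$ as a product of elements of the form \eqref{interp} supported on the lines
\[ (*,\xi_2,\xi_3), \qquad (r,*,\xi_3), \qquad (r,r',*) \qquad (r,r' \in I_j). \]
Similarly our factor is a product of elements supported on the lines $(*,\eta_2,\eta_3)$, $(r,*,\eta_3)$ and $(r,r',*)$ with $r,r' \in I_l$. Each of these elements is centralised by all members of $X$ which vanish on its line.

A line from the first list and a line from the second always lie in distinct parallel coordinate planes. The polynomials vanishing on one or other of two such planes generate a finite index subgroup of $X$. So, given an element of each list, we can write $v=v_1+v_2+v_0$ with $v_1$ centralising one, $v_2$ centralising the other, and $v_0$ bounded. At cost $O(n^2)$ this reduces their commutation to one of finitely many relations. Finally $d_\xi$ is supported on the first line of the first list, so the same argument applies to it.
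\end{proof}

\begin{lem} \label{split}
Let $h$ be basic, let $\xi \in \Xi$, and let $j$ be a block not used by $\xi$. At polynomial cost, $h^v$ can be converted into a product of boundedly many terms of two kinds:
\begin{enumerate}
\item $g_{p,j}^{\pm1}$, where $p$ is a lamp at $\xi$ with position $\xi(v)$;
\item conjugates, by elements of $X$ of length $O(n)$, of members of a fixed finite subset of $H$, whose supports miss $\xi$ and which use only $j$ and blocks used by $h$ or $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying $h$ by a word in the $g_{\xi,k,j}$ removes $\xi$ from its support, so we may assume that $h=g_{\xi,k,j}$. For $i=1,2,3$, interpolation in the $i$th variable gives $h=h_io_i$, where $h_i$ is supported on the $i$th coordinate line through $\xi$ and $o_i$ is of the second kind. Expanding $v$ about $\xi$, write $v=\xi(v)+v_1+v_2+v_3$ with $v_i$ vanishing on the $i$th line. Now apply three times the identity $h^{v_i}=h\,o_i^{-1}o_i^{v_i}$, which has polynomial cost.
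\end{proof}

\begin{prop} \label{hatG}
The group $\hat G$ is finitely presented and has polynomial Dehn function.
\end{prop}

\begin{proof}
All lamps in this proof have polynomially bounded positions. Fix $\xi$, and take as index set the symbol $0$ together with the blocks not used by $\xi$. For a lamp $p$ at $\xi$ put $g_{p,0}=1$ and $p_{ij}=g_{p,i}^{-1}g_{p,j}$. These words satisfy the relations \eqref{rtv} at polynomial cost. For the first two families this is clear. For the third it follows from Lemma \ref{commute}, since $p_{ij}$ misses $\xi$ when $i,j \neq 0$.

Call a word in the $g_{p,j}$ a \emph{$\xi$-word} if its value in the group \eqref{rtv} is trivial outside coordinate $0$. It then represents an element of $[\Lambda_\xi,\Lambda_\xi]$. By \eqref{comm}, each such element of length $r$ in the lamps is represented by a $\xi$-word with $O(r^3)$ terms, involving any two prescribed blocks from the index set. By Corollary \ref{zerosum}, two $\xi$-words with the same value can be converted into one another at polynomial cost. We deduce two facts.

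(a) \emph{The conjugate of a $\xi$-word by a product of conjugates $h^v$ of basic elements and their inverses can be converted into a $\xi$-word, at cost polynomial in $n$ and the lengths of the words.} Apply Lemma \ref{split} and conjugate by one term at a time. A term of the first kind takes $\xi$-words to $\xi$-words. Before a term of the second kind, rewrite the $\xi$-word with two blocks which that term does not use; the term then commutes with it by Lemma \ref{commute}. The length of the value grows only linearly, so all the words can be kept of polynomial length.

(b) \emph{For basic $h,h'$, the commutator $[h^v,h'^{v'}]$ can be converted at polynomial cost into a product of $\eta$-words, for various $\eta$.} By \eqref{interp} and (a) we may assume that $h'$ is $g_{\eta,k,l}$ or $d_\eta$, where $l$ is a block used by neither $h$ nor $\eta$. Apply Lemma \ref{split} to $h^v$ at $\eta$, with a block $j \neq l$. The terms of the second kind commute with $h'^{v'}$, so we are reduced to $[g_{p,j},h'^{v'}]$. Applying Lemma \ref{split} to $h'^{v'}$, with the block $l$, reduces us in the same way to the $\eta$-words $[g_{p,j},g_{q,l}]$.

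Now take a null word of length $n$. Collecting the letters of $X$ turns it into a product of at most $n$ terms $(h^v)^{\pm1}$, which defines a relation in $M$. Each defining relation of $M$, written as a word, represents an element of $[\Lambda,\Lambda]$ and so equals a fixed product of $\xi$-words. By Proposition \ref{module}, after appending polynomially many conjugates of these identities the terms $(h^v)^{\pm1}$ cancel formally. Use (b) to bring cancelling terms together, and (a) to move all $\xi$-words to the end and sort them according to $\xi$. For each $\xi$ we are left with a null $\xi$-word of polynomial length, and this has polynomial area.
\end{proof}

Write $x=u_1$ and $y=u_2$. Let $\sigma_k$ be the endomorphism of $P$ which fixes each $e_{\xi,i}$ and raises each $t_\xi$ to the power $k$. For $\lambda \in \Lambda$ it changes each coefficient $f(u)$ of $a(\lambda)$ to $k^Df(u/k)$.

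Choose $\mu_0 \in \Lambda$ with $a(\mu_0)=q_0\,x\,dy$, where $q_0 \neq 0$ and $q_0y \in \mc J$. Let $\mu=\mu_0^e$ and $q=eq_0$, where $e$ is the order of the torsion subgroup of $U$. By Lemma \ref{U},
\begin{equation} \label{mu}
[v,\mu] \in G_0 \quad (v \in X), \qquad \sigma_k(\mu)\,\mu^{-k^{D-1}} \in G_0.
\end{equation}
Hence $G_0$ is normal in $G_1=\langle G_0,\mu\rangle$. The form $x\,dy$ is not exact, so there is a homomorphism $w:G_1 \to \Z$ with kernel $G_0$ and $w(\mu)=1$. Let $v(g)$ be the $X$-component of $g \in G_1$, and regard $x,y$ as functions on $G_1$ through it. We obtain an epimorphism $(x,y,w):G_1 \to \Z^3$. We integrate along an edge path by joining the images of its vertices by straight segments.

Generate $G_1$ by the $b_k$, by $\mu$, and by the images of the basic elements $h=(\lambda_h,\phi_h)$. In the Cayley graph, give an edge labelled $h$ and starting at $g$ the weight $-\phi_h(-v(g))/q$. Give the other edges weight $0$, and let reversal change the sign.

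\begin{defn}
The \emph{charge} $\Theta(\gamma)$ of an edge loop $\gamma$ is the sum of the weights of its edges. The charge of a null word is that of its loop based at the identity.
\end{defn}

\begin{prop} \label{charge}
\begin{enumerate}
\item We have $\Theta(g\gamma)=\Theta(\gamma)+y(g)\oint_\gamma x\,dw$, and $\Theta(\gamma) \lesssim |\gamma|^{D+2}$ for null words $\gamma$.
\item There are null words $\zeta_k=\prod_j(h_j^{\pm1})^{kv_j}$, with $h_j$ basic and $v_j \in X$ fixed, such that $\Theta(\zeta_k)=k^{D+1}\Theta(\zeta_1) \neq 0$ for $k \geq 1$.
\item The subgroup $G_0$ is polynomially distorted in $P$. For each $k \in \Z$ there is $\mu(k) \in G_1 \cap \Lambda$ with $w(\mu(k))=k$ and with length $O(|k|^{1/(D-1)})$ in $P$.
\item A null word for $G_1$ with $|\gamma| \leq n$ and $|\Theta(\gamma)| \leq n$ has polynomial area.
\end{enumerate}
\end{prop}

Expanding in base $2^{D+1}$, we see from (2) that every real number $\theta$ is within bounded distance of the charge of a product of words $\zeta_k^{\pm1}$ of total length $O(1+|\theta|^{1/(D+1)})$. We call such products \emph{correction words}. Their charges are invariant under translation, and a charge $n^{O(D)}$ is carried by a correction word of polynomial length.

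\begin{proof}
(1) Let $\Phi_\gamma=\sum\pm\,v(g)\cdot\phi_h$, summed over the edges of $\gamma$ with basic labels, so that $\Theta(\gamma)=-\Phi_\gamma(0)/q$. The edges labelled $\mu$ have total sign zero. Applying $a$ to the $\Lambda$-component of the loop therefore gives $d\Phi_\gamma=q\big(\oint_\gamma x\,dw\big)dy$. Since $\Phi_{g\gamma}=v(g)\cdot\Phi_\gamma$, the formula follows. The bound holds because $\phi_h$ has degree $D+1$.

(2) The kernel of $\hat G \to G_0$ consists of constants in $\mc J$. It is cyclic, and is non-trivial by Lemma \ref{U}. Let $\zeta_1$ represent a generator. Then $\zeta_k$ is null, by applying $\sigma_k$, and has the stated charge because the $\phi_h$ are homogeneous.

(3) Let $\lambda v \in G_0$ have length at most $n$ in $P$, and lift $\lambda$ to $(\lambda,\phi) \in \hat\Lambda$ with $\phi(0)$ bounded. Since $d\phi=a(\lambda)$, the part of $\phi$ of degree $j$ has coefficients $O(n^{D+2-j})$. The homogeneous elements of $\mc J$ generate a subgroup of finite index. If $\psi=\sum\pm v_i\cdot\phi_{h_i}$ is homogeneous of degree $j \leq D$, then $\sum\pm(kv_i)\cdot\phi_{h_i}=k^{D+1-j}\psi$. So for $c \in \Z$ the element $c\psi$ has size $O(|c|^{1/(D+1-j)})$, by expansion in base $2^{D+1-j}$. It follows that $\phi$ has size $O(n^2)$ in $\mc J$. By Proposition \ref{module}, $\lambda$ agrees modulo $[\Lambda,\Lambda]$ with a word of polynomial length, and by \eqref{comm} the discrepancy also has polynomial length. For the second statement expand $k$ in base $2^{D-1}$, and take the corresponding product of the elements $\sigma_{2^i}(\mu)$, using \eqref{mu}.

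(4) Suppose first that $\gamma$ does not involve $\mu$. In $\hat G$ it equals $\zeta_1^k$ with $k \lesssim n$, and Proposition \ref{hatG} applies.

In general $\gamma$ is freely a product of at most $n$ words $\mu^is^{\pm1}\mu^{-i}$, with $s$ a generator of $G_0$ and $|i| \leq n$. By (3), $\mu^is\mu^{-i}$ equals a word $s_i$ of polynomial length in $G_0$; take $s_0=s$. The loop $\mu^is\mu^{-i}s_i^{-1}$ has charge $n^{O(D)}$. After appending a correction word to $s_i$ we may assume that this charge is bounded. Polynomially many relators convert $\mu^{\pm1}s_i\mu^{\mp1}$ into a word $s'$ in the generators of $G_0$. By (1), a relator at polynomial distance from the identity has polynomial charge, and translation by $\mu$ preserves charge. So $s's_{i\pm1}^{-1}$ has polynomial charge, and hence polynomial area. By induction on $|i|$ we can convert $\gamma$, at polynomial cost, into a word in the generators of $G_0$. This word has polynomial length and, by (1) again, polynomial charge.
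\end{proof}

\section{Volumes of Spheres}

Fix a finite simplicial $2$-complex $L_0$ whose fundamental group is torsion-free and has unsolvable word problem \cite{CM}. A simplicial complex is \emph{flag-no-square} if it is flag and has no induced $4$-cycle. Every $2$-complex acquires this property when its simplices are subdivided in a certain fixed pattern \cite{Dra, PS}. Call a triangle $\tau$ of a $2$-complex $L$ \emph{spherical} if it has non-zero coefficient in some cycle in the image of $\pi_2(L) \to H_2(L)$.

\begin{lem} \label{complex}
From an edge loop $\omega$ in $L_0$ one can compute a finite connected flag-no-square $2$-complex $L$, with valence bounded independently of $\omega$, and a triangle $\tau$ which is spherical if and only if $\omega$ is null-homotopic.
\end{lem}

\begin{proof}
We may assume that $|\omega| \geq 3$. Attach $L_0^{(1)} \times [0,|\omega|]$ to $L_0$ along $L_0^{(1)} \times \{0\}$. Homotope $\omega$ so that it climbs one level after each edge, and finally descends over the base point. It now visits each vertex boundedly often. Attach a torus to this loop along a non-separating simple closed curve, triangulate with bounded valence, and subdivide as above. Let $\tau$ be a triangle of the torus.

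If $\omega$ is null-homotopic then the torus compresses to a sphere covering $\tau$ once. Otherwise $\omega$ has infinite order, and the complement of the curve in the torus lifts to infinite strips in the universal cover of $L$. A finite $2$-cycle has constant coefficient on each strip, and this must be zero.
\end{proof}

Fix such $L$ and $\tau$. Let $V$ be the vertex set of $L$, and $A_L$ the right-angled Artin group in which adjacent vertices commute. Write $p_a$, $a \in V$, for the coordinates on $\R^V$, and put $\hgt=\sum p_a$ and $W=\Z^V \cap \ker\hgt$. Denote by $x,y,w$ the coordinates belonging to the three vertices of $\tau$. They define an epimorphism $W \to \Z^3$.

Colour $V$, with a number of colours independent of $\omega$, so that distinct vertices of the same colour are at distance at least $3$. For an ordered pair of distinct colours, the vertices of those colours span a disjoint union of points and edges. Let $S$ be its set of components. Given $\lambda:S \to \Z$, define a homomorphism from $A_L$ to the free group on $S$ as follows. A vertex in the component $s$ goes to $s$ if it has the first colour, and to $s^{\lambda(s)}$ if it has the second. All other vertices go to $1$. Take $\lambda=0$, $\lambda=1$ and one injective $\lambda$, for every ordered pair of colours. This gives a bounded number of homomorphisms $\rho_j$, with targets free on sets $S_j$.

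Pull back the coordinate $2$-forms on the $\R^{S_j}$ under the abelianised maps $\rho_j^{\rm ab}$. \emph{Their span contains $dp_a \wedge dp_b$ whenever $a$ and $b$ are not adjacent.} Indeed $\lambda=0$ gives these forms for vertices of the same colour. Modulo those, two components $s=\{a,b\}$ and $s'=\{a',b'\}$ give
\[ \lambda(s')\,dp_a \wedge dp_{b'}+\lambda(s)\,dp_b \wedge dp_{a'}, \]
where a missing vertex contributes zero. The other two choices of $\lambda$ separate these terms.

Index the coordinates of $\Z^7$ by the non-zero points of $\{0,1\}^3$. Let $C \leq \Z^7$ consist of the restrictions of integral affine functions, let $\epsilon(c)$ be the value of $c \in C$ at the origin, and let $C_0=\ker\epsilon$. Both $C$ and $C_0$ satisfy the hypotheses of Section 3. The third mixed difference of a quadratic function vanishes, so
\begin{equation} \label{quad}
\epsilon(c)\epsilon(c')=\sum_i(-1)^{i_1+i_2+i_3+1}c_ic'_i \qquad (c,c' \in C).
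\end{equation}
The map $\epsilon$ induces an epimorphism $\epsilon:K_C(S) \to \Z^S$ with kernel $K_{C_0}(S)$.

\begin{defn}
Let $B$ be the group of all $(p,(g_j)) \in W \times \prod_jK_C(S_j)$ such that $\epsilon(g_j)=\rho_j^{\rm ab}(p)$ for every $j$.
\end{defn}

The $g_j$ determine $p$, so $B$ lies in a direct product of boundedly many free groups. The map $B \to W$ is onto, with kernel $B_0=\prod K_{C_0}(S_j)$. Since $C$ contains the constants, the $\rho_j$ followed by the diagonal embeddings define a homomorphism from $\ker(\hgt:A_L \to \Z)$ to $B$.

Project an edge loop $\gamma$ of $B$ to a polygon in $\R^V$. If $a,b$ are not adjacent then
\begin{equation} \label{iso}
\oint_\gamma p_a\,dp_b \lesssim |\gamma|.
\end{equation}
To see this, note that a loop in a free group encloses zero signed area in each coordinate plane of the abelianisation. Straightening the image of each edge of $\gamma$ changes this area by $O(|\gamma|)$. Now apply \eqref{quad} and the statement about spans above.

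A \emph{sphere of area $A$} in $B$ is an oriented triangulated $2$-sphere with $A$ triangles, with a map from its vertices to $B$ sending adjacent vertices at most some fixed distance apart. It determines a piecewise affine map $f:S^2 \to \R^V$, and its \emph{volume} is $\Vol(f)=\int f^*(y\,dx \wedge dw)$. Up to sign, this is the volume enclosed by the projection to $\R^3$.

\begin{thm} \label{volume}
\begin{enumerate}
\item If $\tau$ is spherical, there are constants $c_1>0$ and $c_2 \neq 0$ such that for each integer $\ell \geq 1$ there is a sphere in $B$, passing through the identity, with area $c_1\ell^2$, diameter $O(\ell)$ and volume $c_2\ell^3$.
\item If $\tau$ is not spherical, every sphere of area $A$ in $B$ has volume $O(A^{22/15})$.
\end{enumerate}
\end{thm}

We first prove an exact version of (2). Let $Y \subset \R^V$ be the union of the edges of the lattice $\Z^V$ and of those unit squares whose two directions are adjacent in $L$. A \emph{lattice sphere} is a cellular map $S^2 \to Y$ sending each $2$-cell into a single square or into the $1$-skeleton. Its \emph{area} is the sum of the absolute values of the degrees on the $2$-cells.

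\begin{lem} \label{lattice}
Suppose that $\tau$ is not spherical, and fix an integer $h_0 \geq 1$. If a lattice sphere lies in a subcomplex whose vertices satisfy $|\hgt| \leq h_0$, then its volume is bounded by a constant multiple of its area.
\end{lem}

\begin{proof}
Let $T$ be the cone on the discrete set $\Z$. For $v \in \Z^V$ and a possibly empty simplex $\sigma$ of $L$, let $(v;\sigma)$ be the cube in $T^V$ in which the coordinates in $\sigma$ run from the cone point to those of $v$, and the other coordinates equal those of $v$. Let $Z$ be the union of these cubes. The link of each $v$ is $L$. All vertex links are flag, so the universal cover $\tilde Z$ is a $3$-dimensional CAT(0) cube complex.

Send each interval $[i,i+1]$ to the path from $i$ to $i+1$ in $T$. This defines a map $Y \to Z$ which takes each square to four cubes $(v;\sigma)$ with $\sigma$ an edge. Our sphere lifts to $\tilde Z$, where it bounds a unique cellular $3$-chain. Project this chain to $Z$, and let $g(v)$ be the coefficient of $(v;\tau)$. We make three observations.

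First, $g(v)=0$ if $|\hgt(v)|>h_0$. For the sphere misses each lift $\tilde v$ of $v$, and geodesic projection maps it to the link $L$ of $\tilde v$. The coefficient of $\tau$ in this spherical class is, up to sign, the coefficient of the corresponding cube at $\tilde v$ in the filling.

Second, $g$ sums to zero along each lattice line whose direction is a vertex of $\tau$. This sum is, up to sign, the boundary coefficient of a square in which that coordinate is the cone point, and the sphere contains no such squares. Map $T$ to $\R$ linearly on edges, fixing $\Z$ and sending the cone point to $0$. The composite $Y \to Z \to \R^V$ keeps each edge in its line and each square in its plane, so it preserves volume. Therefore
\[ \pm\Vol=\sum_vg(v)\,x(v)y(v)w(v)=\frac16\sum_vg(v)\hgt(v)^3, \]
since each monomial of $\frac16\hgt^3-xyw$ omits one of $x,y,w$.

Third, the sum of $g$ over any level of $\hgt$ is bounded linearly by the area. Let $k=2h_0+1$, and define $Z_k$ as we did $Z$, with $\Z/k$ in place of $\Z$. This is a finite aspherical $3$-complex, and its fundamental group has finite index in the graph product of copies of $\Z/k$ over $L$. A graph product of finite groups over a graph with no induced $4$-cycle is hyperbolic \cite{Mei}, and hyperbolic groups satisfy linear isoperimetric inequalities for real cycles in every positive dimension \cite{Min}. Fillings of $2$-cycles in $\tilde Z_k$ are unique, so the image there of our $3$-chain has norm bounded linearly by the area. This bounds the sum of $g$ over each residue class of $\hgt$ modulo $k$. By the first observation only one level in each class contributes.

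The lemma follows from these three observations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
(1) Take a simplicial map from a triangulated sphere to $L$ with coefficient $k \neq 0$ on $\tau$, and let $a_0$ be a vertex in its image. Subdivide each triangle into $\ell^2$ triangles. If its corners map to $a_1,a_2,a_3$, send the vertex with barycentric coordinates $(i_1,i_2,i_3)/\ell$ to $a_0^{-\ell}a_1^{i_1}a_2^{i_2}a_3^{i_3} \in \ker\hgt$, and thence to $B$. Coning off shows that the volume is $\pm k\ell^3/6$.

(2) Put $R=A^{2/5}$. We will cut the sphere into pieces of area $O(R^2)$ and round their boundaries to a lattice.

\emph{Winding numbers.} Let $a,b$ be non-adjacent, and let $\gamma$ be an edge loop bounding a union $\Delta$ of triangles. Suppose that the projection of $f(\gamma)$ to the $(a,b)$-plane winds $k \neq 0$ times about a point $o$ at distance $r$ from it. We claim that $r \lesssim A^{1/3}$, and may assume that $r$ is large. Let $\psi=\max(0,r/2-|\cdot-o|)$. Then $|\int_\Delta\psi\,dp_a \wedge dp_b|$ is a constant multiple of $|k|r^3$. Replacing $\psi$ on each triangle by its value at a vertex changes the integral by $O(A)$. The resulting step function vanishes near $\partial\Delta$, and its jumps across edges sum to $O(A)$. Applying \eqref{iso} to the boundaries of its superlevel sets shows that its integral is $O(A)$. This proves the claim. It follows that the points of the plane about which $\gamma$ winds non-trivially have measure
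\begin{equation} \label{wind}
O(|\gamma|\,A^{1/3}).
\end{equation}

\emph{Cutting.} By Frederickson's theorem \cite{Fre}, a planar graph with $A$ vertices can be divided into $O(A/R^2)$ regions, each with $O(R^2)$ vertices of which $O(R)$ are shared with other regions. Apply this to the trivalent dual graph, assign each triangle to one region containing it, and pass to edge-connected components. This divides the sphere into pieces of area $O(R^2)$ and perimeter $O(R)$. The graph $\mc E$ of edges separating different pieces has length $O(A/R)$.

For each component of $\mc E$, define a new map of $S^2$ which agrees with $f$ on that component, and maps each complementary disc to the affine cone over its boundary walk, from a vertex of the walk. The walks $\gamma$ which occur are exactly the boundary walks of the pieces. Hence
\[ |\gamma| \lesssim R, \qquad \sum|\gamma| \lesssim A/R, \qquad \sum|\gamma|^2 \lesssim A. \]
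Let $f'$ be the sum of the new spheres; it has Euclidean area $O(A)$. The difference $f-f'$ is a sum of cycles, one for each piece, each of area $O(R^2)$ and with total area $O(A)$. By the isoperimetric inequality in $\R^3$,
\[ \Vol(f)-\Vol(f') \lesssim RA. \]

\emph{Rounding.} Put $s=c\,A^{7/15}$, where $c$ is a large constant, and choose $z \in [0,s]^V$ uniformly at random. Almost surely the map $p \mapsto \lfloor(p-z)/s\rfloor$ turns the image of each edge of $\mc E$ into a lattice path. Along a walk $\gamma$ each rounded coordinate takes at most two values. Call $z$ \emph{good} if along every $\gamma$ at most two rounded coordinates vary, and if, when two non-adjacent ones vary, the resulting loop in the boundary of a square has winding number zero. By \eqref{wind}, the probability that $z$ is not good is
\[ \lesssim \sum_\gamma\Big(\frac{|\gamma|^3}{s^3}+\frac{|\gamma|A^{1/3}}{s^2}\Big) \lesssim \frac{AR}{s^3}+\frac{A^{4/3}}{Rs^2}=c^{-3}+c^{-2}, \]
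with implied constants independent of $c$. Fix $c$ so that this probability is less than $1/3$.

For good $z$, each rounded walk can be filled in one square of $Y$ or in its $1$-skeleton. So each sphere of $f'$ rounds to a lattice sphere. Since $\hgt \circ f=0$, these satisfy the hypothesis of Lemma \ref{lattice} with $h_0=2|V|+2$.

Their total area is at most the sum of the absolute winding numbers of the walks about the points of the grid $z+s\Z^V$ in the various coordinate planes. This sum has expectation $O(\sum|\gamma|^2/s^2)=O(A/s^2)$.

Let $\chi$ be the winding number function of the projection of $f'$ to $\R^3$; it has total variation $O(A)$. Rounding is realised by a coordinatewise monotone map which expands a small cube about each grid point onto a unit cube. Hence $s^3$ times the total volume of the lattice spheres is, up to sign, the Riemann sum of $\chi$ over the grid. By the Poincar\'e inequality on cubes of side $s$, the expected absolute difference between this sum and $\int\chi$ is $O(sA)$.

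By Markov's inequality, both estimates hold, up to constant factors, for some good $z$. Lemma \ref{lattice} now gives
\[ \Vol(f) \lesssim RA+sA+s^3\cdot A/s^2 \lesssim A^{22/15}. \qedhere \]
\end{proof}

\section{Dehn Functions of Fibre Products}

We have epimorphisms $(x,y,w)$ from both $G_1$ and $B$ to $\Z^3$. Let
\[ G=\{(g,b) \in G_1 \times B \, : \, (x,y,w)(g)=(x,y,w)(b)\}. \]
Then $B_0$ is normal in $G$, and $G/B_0 \cong G_1 \times \Z^{|V|-4}$. In particular $G$ is finitely presented. Generate $G$ by lifts of the generators of $G_1$, together with generators of the kernel of $G \to G_1$. We take the lift of each basic element to have trivial $B$-component. Loops in $G$ inherit a charge from $G_1$. The words $\zeta_k$ remain null in $G$, since their images in $B$ are paths which retrace themselves. By Proposition \ref{rank}, Lemma \ref{ext} and Proposition \ref{charge}(4), every null word for $G$ satisfies
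\begin{equation} \label{cheap}
\Area(\gamma) \leq \big(|\gamma|+|\Theta(\gamma)|\big)^{O(1)}.
\end{equation}

\begin{thm} \label{dichotomy}
There is an absolute constant $\kappa$ such that the Dehn function $\delta$ of $G$ satisfies $\delta(n) \preceq n^{2D/3+\kappa}$ if $\tau$ is spherical, and $\delta(n) \succeq n^{15(D+1)/22}$ if it is not.
\end{thm}

\begin{proof}
Suppose that $\tau$ is not spherical. Let $\Delta$ be a van Kampen diagram of area $A$ for $\zeta_n$, a word of length $O(n)$. Summing Proposition \ref{charge}(1) over the $2$-cells gives
\[ \Theta(\zeta_n)=\int_\Delta y\,dx \wedge dw+O(A). \]
The image of $\partial\Delta$ in $B$ retraces itself, so it can be capped off by $O(n)$ triangles, each mapping to an edge or a point. After triangulating we obtain a sphere in $B$ with area $O(A+n)$ and volume $\Theta(\zeta_n)+O(A+n)$. Theorem \ref{volume}(2) gives $n^{D+1} \lesssim (A+n)^{22/15}$, as required.

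Now suppose that $\tau$ is spherical, and let $\gamma$ be a null word of length $n$. Since $\Theta(\gamma) \lesssim n^{D+2}$, we can choose $\ell \lesssim n^{(D+2)/3}$, and an orientation of the sphere $\Sigma$ of Theorem \ref{volume}(1), so that $\Theta(\gamma)+\Vol(\Sigma)=O(\ell^2)$.

Lift each vertex $b$ of $\Sigma$ to
\[ \tilde b=\big(v_b\,\mu(w(b)),\ b\big) \in G, \qquad \text{where } v_b=x(b)b_1+y(b)b_2 \in X. \]
Here $\mu(w(b))$ has length $O(\ell^{1/(D-1)})=O(n^2)$ in $P$. So for adjacent vertices $b,b'$, the element $\tilde b^{-1}\tilde b'$ has bounded $B$-component, and its $G_1$-component has polynomial length in $P$. The polynomial distortion of $G_0$ gives its image in $G/B_0$ polynomial length, and that of $B_0$ then gives it polynomial length in $G$. We may thus lift every edge of $\Sigma$ to a path of polynomial length.

Each triangle $c$ now has a boundary loop $\gamma_c$ in $G$, based at the lift of one of its vertices $b_c$. Let $\theta_c$ be the charge of the word labelling $\gamma_c$. By Proposition \ref{charge}(1),
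\[ \theta_c=\Theta(\gamma_c)-y(b_c)\oint_{\gamma_c}x\,dw. \]
The terms $\Theta(\gamma_c)$ sum to zero. Replacing a straight edge by its lifted path changes $\int x\,dw$ by a polynomial amount. This change occurs with opposite signs in two triangles, whose values $y(b_c)$ differ by $O(1)$. Hence
\[ \sum_c\theta_c=-\Vol(\Sigma)+O(\ell^2n^{O(1)}). \]

Choose one triangle to be based at the identity, and splice $\gamma^{-1}$ into its boundary word at the base point. Fillings of all the boundary words then assemble into a filling of $\gamma$. By the choice of $\ell$, their charges now have polynomial \emph{average}, and each of them is $n^{O(D)}$.

Inserting a correction word into the path lifting an edge transfers charge between the two adjacent triangles. Working along a spanning tree of the dual graph, there are real transfers, each of magnitude $n^{O(D)}$, which would make every charge equal to the average. Realise each of them, up to bounded error, by a correction word of polynomial length. Every boundary word now has polynomial length and polynomial charge, and so has polynomial area by \eqref{cheap}. Therefore
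\[ \Area(\gamma) \leq \ell^2n^{O(1)} \lesssim n^{2D/3+\kappa} \]
for an absolute constant $\kappa$.
\end{proof}

The main theorem follows by choosing $D$ large.

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be the greatest integer with $2D/3+\kappa \leq \alpha$. If $\alpha$ is sufficiently large then $D \geq 2$ and
\[ \frac{15(D+1)}{22}>\frac{45}{44}(\alpha-\kappa) \geq 1.02\,\alpha. \]
Enumerate the edge loops $\omega_1,\omega_2,\ldots$ of $L_0$. Let $\Gamma_i$ be the group $G$ built from this $D$ and from the complex which Lemma \ref{complex} associates to $\omega_i$.

The number of free factors in the ambient product is bounded independently of $i$, and each factor embeds effectively in $F_2$. So the $\Gamma_i$ lie in a single $(F_2)^N$. The group $G_1$ is fixed, and Proposition \ref{rank} gives an explicit presentation of $B_0$. The remaining relations of the extension $B_0 \to \Gamma_i \to G_1 \times \Z^{|V|-4}$ can be found by a search in $(F_2)^N$. Thus generators and a presentation of $\Gamma_i$ are computable from $i$.

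Statement (1) follows from \eqref{cheap} and Proposition \ref{charge}(1). By Theorem \ref{dichotomy} and Lemma \ref{complex}, we have $\delta_i(n) \preceq n^\alpha$ if $\omega_i$ is null-homotopic, and $\delta_i(n) \succeq n^{1.02\alpha}$ otherwise. This proves (2). An algorithm deciding between these alternatives would solve the word problem in $\pi_1(L_0)$, which proves (3).
\end{proof}

We have not tried to optimise the constant $1.02$ or the threshold for $\alpha$. The method needs $\alpha$ to be large, and does not settle whether the subgroups with quadratic Dehn function can be recognised.

\begin{thebibliography}{99}

\bibitem{ABI1} D. Ascari, F. Bertolotti, G. Italiano, C. Llosa Isenrich and M. Migliorini, \emph{Dehn functions of subgroups of products of free groups. Part I: Uniform upper bounds}, arXiv:2406.19860.

\bibitem{ABI2} D. Ascari, F. Bertolotti, G. Italiano, C. Llosa Isenrich and M. Migliorini, \emph{Dehn functions of subgroups of products of free groups. Part II: Precise computations}, arXiv:2502.03180.

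\bibitem{BMS} G. Baumslag, C. F. Miller III and H. Short, \emph{Isoperimetric inequalities and the homology of groups}, Invent. Math. 113 (1993), 531--560.

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem{Bri} M. R. Bridson, \emph{The geometry of the word problem}, in Invitations to geometry and topology, Oxford Univ. Press, 2002, 29--91.

\bibitem{BHMS} M. R. Bridson, J. Howie, C. F. Miller III and H. Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. 135 (2013), 891--933.

\bibitem{CF} W. Carter and M. Forester, \emph{The Dehn functions of Stallings--Bieri groups}, Math. Ann. 368 (2017), 671--683.

\bibitem{CGM} Y.-C. Chang, J. Garc\'ia-Mej\'ia and M. Migliorini, \emph{Complete classification of the Dehn functions of Bestvina--Brady groups}, arXiv:2507.07566.

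\bibitem{CM} D. J. Collins and C. F. Miller III, \emph{The word problem in groups of cohomological dimension 2}, in Groups St Andrews 1997 in Bath, I, Cambridge Univ. Press, 1999.

\bibitem{Dis} W. Dison, \emph{A subgroup of a direct product of free groups whose Dehn function has a cubic lower bound}, J. Group Theory 12 (2009), 783--793.

\bibitem{DERY} W. Dison, M. Elder, T. R. Riley and R. Young, \emph{The Dehn function of Stallings' group}, Geom. Funct. Anal. 19 (2009), 406--422.

\bibitem{Dra} A. N. Dranishnikov, \emph{Boundaries of Coxeter groups and simplicial complexes with given links}, J. Pure Appl. Algebra 137 (1999), 139--151.

\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem{Fre} G. N. Frederickson, \emph{Fast algorithms for shortest paths in planar graphs, with applications}, SIAM J. Comput. 16 (1987), 1004--1022.

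\bibitem{Hoc} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972), 318--337.

\bibitem{Lea} I. J. Leary, \emph{Uncountably many groups of type FP}, Proc. London Math. Soc. 117 (2018), 246--276.

\bibitem{LPT} C. Llosa Isenrich, G. Pallier and R. Tessera, \emph{Cone-equivalent nilpotent groups with different Dehn functions}, Proc. London Math. Soc. 126 (2023), 704--789.

\bibitem{LT} C. Llosa Isenrich and R. Tessera, \emph{Residually free groups do not admit a uniform polynomial isoperimetric function}, Proc. Amer. Math. Soc. 148 (2020), 4203--4212.

\bibitem{Mei} J. Meier, \emph{When is the graph product of hyperbolic groups hyperbolic?}, Geom. Dedicata 61 (1996), 29--41.

\bibitem{Mih} K. A. Miha{\u\i}lova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.

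\bibitem{Mil} C. F. Miller III, \emph{On group-theoretic decision problems and their classification}, Ann. of Math. Studies 68, Princeton Univ. Press, 1971.

\bibitem{Min} I. Mineyev, \emph{Higher dimensional isoperimetric functions in hyperbolic groups}, Math. Z. 233 (2000), 327--345.

\bibitem{PS} P. Przytycki and J. \'Swi\c{a}tkowski, \emph{Flag-no-square triangulations and Gromov boundaries in dimension 3}, Groups Geom. Dyn. 3 (2009), 453--468.

\bibitem{RTV} L. Rowen, M. Teicher and U. Vishne, \emph{Coxeter covers of the symmetric groups}, J. Group Theory 8 (2005), 139--169.

\bibitem{You} R. Young, \emph{Filling inequalities for nilpotent groups through approximations}, Groups Geom. Dyn. 7 (2013), 977--1011.

\end{thebibliography}

\end{document}
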